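\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uW}{\underline{W}}

\title{The eternal augmented multiplicative coalescents:\\ encoding via marked excursions and entrance boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The augmented multiplicative coalescent follows the masses and the surplus edge counts of the components of a growing random graph. Limic (2019) showed that the masses in each non-constant extreme eternal multiplicative coalescent are the excursion lengths of a single L\'evy-type path under an increasing linear tilt.

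We show that, for all values of the parameters, the same path and a fixed collection of marks encode the surplus as well, and that the resulting process is the scaling limit of near-critical inhomogeneous random graphs. This proves the encoding and convergence parts of a conjecture of Limic (2017) and of Corujo and Limic (2023). The remaining part, that there are no other non-trivial extreme eternal versions, is false, because surplus can enter from time $-\infty$. We determine the whole entrance boundary, encode each of its points, and give necessary and sufficient conditions on the initial surplus for convergence to it.
\end{abstract}

\section{Introduction}
Near $p=1/n$ the largest components of the Erd\H{o}s--R\'enyi graph $G(n,p)$ have of the order of $n^{2/3}$ vertices and are almost trees. The \emph{surplus} of a component, which is the number of its edges outside a spanning tree, stays of order one. Let the graph grow in continuous time, with edges arriving at rate $1$ between any two vertices and loops at rate $1/2$ at each vertex. Represent each component by a \emph{block} $(x,k)$, where the \emph{mass} $x$ is its size and $k$ is its surplus. The blocks form a Markov chain in which
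\begin{equation}\label{dyn}
\begin{array}{c}
\text{$(x,k)$ and $(x',k')$ merge into $(x+x',k+k')$ at rate $xx'$,}\\
\text{and $(x,k)$ turns into $(x,k+1)$ at rate $x^2/2$.}
\end{array}
\end{equation}
The masses alone evolve as the multiplicative coalescent of Aldous \cite{A}. This paper describes all the processes that obey \eqref{dyn} at every real time.

\subsection{The augmented multiplicative coalescent}
Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. A \emph{state} is an unordered, finite or countable collection $z$ of blocks $(x_i,k_i)\in(0,\infty)\times\N_0$ with $\sigma_2(z)<\infty$, where $\sigma_r(z):=\sum_i x_i^r$. A block is \emph{marked} if $k_i\ge1$.

Given $z$ and independent unit rate Poisson processes $P_{ij}$, let $G(q)$ be the multigraph with $P_{ij}(qx_ix_j)$ edges between $i$ and $j$ for $i<j$, and $P_{ii}(qx_i^2/2)$ loops at $i$. Each component $C$ defines a block. Its mass is $X_C=\sum_{i\in C}x_i$, and its surplus is $\sum_{i\in C}k_i$ plus the cycle rank of $C$. The collection $\bZ(q)$ of these blocks is the \emph{augmented multiplicative coalescent} (AMC) started from $z$, introduced by Bhamidi, Budhiraja and Wang \cite{BBW}.

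We use two state spaces. For a weight $w$ put $R_w(z)=\sum_i x_iw(k_i)$ and $\U_w=\{z:R_w(z)<\infty\}$, and let
\begin{equation}\label{metric}
d_w(z,z')=\inf\Big\{\Big(\sum_i(x_i-x_i')^2\Big)^{1/2}+\sum_i|x_iw(k_i)-x_i'w(k_i')|\Big\}.
\end{equation}
The infimum is over all listings of the two states, with null blocks $(0,0)$ inserted at will.
\begin{itemize}
\item The weight $w(k)=k$ gives the space $\U$ of \cite{BBW}. The metric used there, which we call the \emph{ranked metric}, is the expression in braces for the listings by decreasing mass.
\item The weight $w(k)=k/(k+1)$ gives the larger space $\V$ of states whose marked blocks have finite total mass. No larger space is possible, since otherwise every block is joined at once to infinitely many marked ones.
\end{itemize}
Both spaces are separable and standard Borel. Path spaces $D(\cdot,\cdot)$ carry the Skorokhod $J_1$ topology. An \emph{eternal} AMC is a Markov process $(\bZ(t),t\in\R)$ with the AMC transitions and c\`adl\`ag paths in $\V$. We write $X_1(t)\ge X_2(t)\ge\ldots$ for its masses and $N_1(t),N_2(t),\ldots$ for the corresponding surpluses.

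\subsection{Eternal versions of the mass process}
Let $l^r_\searrow$ be the set of non-increasing non-negative sequences in $l^r$. Let $\cI$ be the set of $(\kappa,\tau,\bc)\in[0,\infty)\times\R\times l^3_\searrow$ such that $\kappa>0$ or $\bc\notin l^2_\searrow$. Take a Brownian motion $W$ and independent exponential variables $\xi_j$ with rates $c_j$. For $t\in\R$ and $s\ge0$ define
\begin{gather}
W^t(s)=\kappa^{1/2}W(s)-\tfrac12\kappa s^2+(t-\tau)s+\sum_j\big(c_j1_{(\xi_j\le s)}-c_j^2s\big),\label{Wt}\\
\uW^t(s)=\inf_{r\le s}W^t(r),\qquad B^t=W^t-\uW^t.\notag
\end{gather}

\begin{thm}[\cite{AL}, Theorems 2--4; \cite{L19}, Theorem 1.2]\label{Told}
(a) For each $(\kappa,\tau,\bc)\in\cI$ there is an eternal multiplicative coalescent whose value at time $t$ is distributed as the ranked lengths of the excursions of $B^t$ away from $0$. Call its law $\mu(\kappa,\tau,\bc)$. Under this law, almost surely as $t\to-\infty$,
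\begin{equation}\label{ALlim}
|t|^3\sum_iX_i(t)^3\to\kappa+\sum_jc_j^3,\qquad t+\Big(\sum_iX_i(t)^2\Big)^{-1}\to\tau,\qquad |t|X_j(t)\to c_j\quad(j\ge1).
\end{equation}
Every eternal multiplicative coalescent is a mixture of these and of the constant processes $(x,0,0,\ldots)$, $x\ge0$.

(b) The ranked excursion lengths of $B^t$, as a process in $t$, have law $\mu(\kappa,\tau,\bc)$.
\end{thm}

Limic \cite[Section 4]{L17} conjectured a strengthening of (b), which is repeated in the last section of Corujo and Limic \cite{CLa}. Attach to each excursion of $B^t$ the number of points of a fixed planar Poisson process that lie below it. The conjecture has three parts:
\begin{enumerate}
\item[(C1)] this gives a c\`adl\`ag eternal AMC;
\item[(C2)] this process is the joint scaling limit of component masses and surpluses, under the hypotheses of \cite[Proposition 7]{AL};
\item[(C3)] apart from constant ones, there are no other extreme eternal AMCs.
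\end{enumerate}

\subsection{The main results}
Two more parameters are needed. Let $\cJ$ be the set of $\theta=(\kappa,\tau,\bc,\bb,\nu)$ such that $(\kappa,\tau,\bc)\in\cI$, $\nu=(\nu_m)$ is a finite measure on $\N$, and $\bb\in\N_0^{\N}$ satisfies
\[
\sum_{j:\,b_j\ge1}c_j<\infty,\qquad b_j=0\text{ if }c_j=0,\qquad b_j\ge b_{j+1}\text{ if }c_j=c_{j+1}.
\]
Informally, the $j$th distinguished block has surplus $b_j$ at time $-\infty$, and $\nu$ describes the surplus carried by the dust. The pair $(\bb,\nu)$ is recorded by the finite measure
\[
\lambda^\theta=\delta_0\otimes\nu+\sum_{j:\,b_j\ge1}c_j\,\delta_{(c_j,b_j)}\quad\text{on }[0,\infty)\times\N .
\]
Take Poisson processes $\Lambda$ on $(0,\infty)^2$ with unit intensity and $\Pi$ on $(0,\infty)\times\N$ with intensity $ds\otimes\nu$, independent of each other and of $(W,\xi)$. Set
\[
M=\sum_{j:\,b_j\ge1}b_j\delta_{\xi_j}+\sum_{(s,m)\in\Pi}m\,\delta_s .
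\]
This measure is almost surely locally finite.

An \emph{excursion} of a path without negative jumps will mean an interval $J=[l,r)$ such that $(l,r)$ is a maximal open interval on which the running infimum is constant. This convention gives right-continuity in $t$. At a fixed $t$ it almost surely gives the excursions of $B^t$ away from $0$ (Remark \ref{Rconv}). Define $\bZ^\theta(t)$ as the collection of blocks $(|J|,N^t(J))$, where $J$ runs over the excursions of $W^t$ and
\begin{equation}\label{count}
N^t(J)=M(J)+\#\{(s,v)\in\Lambda:\ s\in J,\ v\le B^t(s)\}.
\end{equation}
Let $\mu(\theta)$ be the law of $\bZ^\theta$. The process in the conjecture is the case $\bb=0$, $\nu=0$. Finally, let $\Phi$ be the inverse of the increasing convex function
\[
\psi(u)=\tfrac12\kappa u^2+\sum_jc_j\big(e^{-c_ju}-1+c_ju\big),\qquad u\ge0 .
\]

\begin{thm}\label{Tenc}
For every $\theta\in\cJ$ the process $\bZ^\theta$ is an eternal AMC. If
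\begin{equation}\label{crit}
\sum_jc_j\Phi(b_j)+\sum_m\nu_m\Phi(m)<\infty,
\end{equation}
and in particular if $\bb=0$ and $\nu=0$, then its paths are almost surely c\`adl\`ag in $\U$. If \eqref{crit} fails, then almost surely it never visits $\U$.
\end{thm}

For a non-empty state $z\in\V$ write
\[
y_i=\frac{x_i}{\sigma_2(z)},\qquad \lambda^z=\sum_{i:\,k_i\ge1}y_i\,\delta_{(y_i,k_i)},\qquad \psi_z(u)=\sum_iy_i\big(e^{-uy_i}-1+uy_i\big),\qquad \Phi_z=\psi_z^{-1}.
\]

\begin{thm}\label{Tbdry}
(a) The laws $\mu(\theta)$, $\theta\in\cJ$, are distinct. Together with the law of the identically empty process, they are exactly the extreme eternal AMC laws. Every eternal AMC law is a mixture of them in a unique way.

(b) The extreme eternal laws on $\U$ are the empty one and those $\mu(\theta)$ that satisfy \eqref{crit}.

(c) An eternal AMC has law $\mu(\theta)$ if and only if, almost surely as $t\to-\infty$, \eqref{ALlim} holds and $\lambda^{\bZ(t)}\to\lambda^\theta$ weakly.
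\end{thm}

Thus (C3) fails even above the standard coalescent $\mu(1,0,\mathbf 0)$. There $\Phi(m)=\sqrt{2m}$, and the extreme eternal laws on $\U$ with this mass process are indexed by all $\nu$ such that $\sum_m\sqrt m\,\nu_m<\infty$.

For the scaling limit, fix $(\kappa,\tau,\bc)\in\cI$. Consider states $z^{(n)}\in\V$, listed by decreasing mass, and numbers $q_n$ such that
\begin{equation}\label{H}
\sigma_2(z^{(n)})\to0,\qquad \sum_i(y^{(n)}_i)^3\to\kappa+\sum_jc_j^3,\qquad y_j^{(n)}\to c_j\quad(j\ge1),\qquad \frac1{\sigma_2(z^{(n)})}-q_n\to\tau .
\end{equation}
The first three conditions are those of \cite[Proposition 7]{AL}. Let $\bZ_n(t)$ be the AMC started from $z^{(n)}$ and observed at time $(q_n+t)^+$. Abbreviate $\lambda^{z^{(n)}},\psi_{z^{(n)}},\Phi_{z^{(n)}}$ to $\lambda_n,\psi_n,\Phi_n$.

\begin{thm}\label{Tlim}
Assume \eqref{H}.

(a) The processes $\bZ_n$ converge in law in $D(\R,\V)$ if and only if the measures $\lambda_n$ converge weakly. In that case $\lambda_n\to\lambda^\theta$ for a unique $\theta=(\kappa,\tau,\bc,\bb,\nu)\in\cJ$, and the limit process is $\bZ^\theta$.

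(b) Suppose that $\lambda_n\to\lambda^\theta$ and $z^{(n)}\in\U$. The convergence holds in $D(\R,\U)$ if and only if
\begin{equation}\label{UI}
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{i:\,k_i^{(n)}>L}y_i^{(n)}\Phi_n(k_i^{(n)})=0 .
\end{equation}
In that case the finite-dimensional distributions also converge for the ranked metric.
\end{thm}

Without initial surplus, $\lambda_n=0$ and \eqref{UI} is trivial. So Theorems \ref{Tenc} and \ref{Tlim} give (C1) and (C2) on all of $\cI$. They also answer the $J_1$ part of Question 1 and the existence and convergence parts of Question 8 in the supplement to \cite{L19}.

One limitation should be noted. Path regularity and $J_1$ convergence are proved for the metric \eqref{metric}. To transfer them to the ranked metric one would have to exclude exceptional times at which two masses coincide, and we exclude ties only at fixed times. For the masses alone this makes no difference, and we obtain convergence in $D(\R,l^2_\searrow)$.

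\subsection{Further comments on the literature and related work}
The standard eternal AMC was constructed in \cite{BBW}, together with a near-Feller property for the ranked metric. Broutin and Marckert \cite{BM16} obtained its encoding as a process, which is the case $\bc=0$, $\nu=0$ of Theorem \ref{Tenc}. They later lifted it to metric spaces \cite{BM23}. Corujo and Limic \cite{CLb} gave a short derivation of its marginals. Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS} obtained eternal AMCs with $\kappa=0$ as finite-dimensional limits of percolation on heavy-tailed configuration models. Broutin, Duquesne and Wang \cite{BDW} constructed continuum graphs at a fixed time from the process \eqref{Wt}, using L\'evy trees. Martin and R\'ath \cite{MR} have another proof of Theorem \ref{Told}(b). We know of no earlier encoding of the surplus dynamics for general $(\kappa,\tau,\bc)$, and of no earlier classification of eternal AMCs.

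Several of our tools are borrowed. The walks are the simultaneous breadth-first walks of \cite{L19}. Proposition \ref{Pfinite} is a variant of \cite[Theorem 1.2]{CLa}, in which the intervals between excursions are deleted; here a change of scale lets us keep them. The relation between excursion areas and the surplus rate also appears in \cite{BM23}. Subcritical path counting is standard for this model (see \cite[Section 2]{R}). Conditioning on the tail field at $-\infty$ is the strategy of \cite{AL}.

\medskip
Section \ref{Sgraph} proves a Feller property in path space. Section \ref{Swalk} encodes finite AMCs, and Section \ref{Slim} passes to the limit. Section \ref{Spar} recovers $\bb$ and $\nu$ from the limit. Section \ref{SU} contains the two-sided estimate behind \eqref{crit} and \eqref{UI}. The theorems are proved in Section \ref{Sconc}.

\section{The graphical construction}\label{Sgraph}
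Here $w$ is either of the two weights. Both are strictly increasing and subadditive, and $w(k)\le k$. Neither $\sigma_2$ nor $R_w$ decreases when blocks merge, or when masses or surpluses grow. If $z^{(n)}\to z$ in $\U_w$, then $\sigma_2$ and $R_w$ converge. Moreover, each block of $z$ is matched with a block of $z^{(n)}$ whose mass converges and whose surplus is eventually the same. Write $X_{(i)}$ for the mass of the component of $i$ in $G(q)$.

\begin{Lemma}\label{Lsub}
Let $z\in\U_w$ and $q\sigma_2(z)<1$, and put $\chi=(1-q\sigma_2(z))^{-1}$. Then $\bZ(q)\in\U_w$ almost surely, and
\[
E\,\sigma_2(\bZ(q))\le\chi\sigma_2(z),\qquad E\,R_w(\bZ(q))\le\chi R_w(z)+\tfrac12q\chi^2\sigma_3(z).
\]
\end{Lemma}
\begin{proof}
Sum over the intermediate vertices. The mean number of self-avoiding paths from $j$ to $i\ne j$ is at most $q\chi x_ix_j$. Including the trivial path, the mean of $\sum_jx_j\#\{\text{paths from $j$ to $i$}\}$ is therefore at most $x_i(1+q\chi\sigma_2)=\chi x_i$. In particular $EX_{(i)}\le\chi x_i$, which gives the first bound.

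Likewise the mean number of cycles through $i$, including loops and double edges, is at most $\frac12q\chi x_i^2$. The cycle rank $\mathrm{cyc}(C)$ of the component $C$ of $j$ is at most the number of pairs consisting of a cycle and a path from $j$ which meets that cycle only at its endpoint $i$. Such a path and cycle use different pairs of vertices. Hence
\[
E\sum_CX_C\,\mathrm{cyc}(C)\le\sum_i\chi x_i\cdot\tfrac12q\chi x_i^2 .
\]
Also $E\sum_{i:k_i\ge1}X_{(i)}<\infty$, so all surpluses are finite. The second bound follows from $R_w(\bZ(q))\le\sum_iw(k_i)X_{(i)}+\sum_CX_C\,\mathrm{cyc}(C)$.
\end{proof}

\begin{Lemma}\label{Lapprox}
Let $z\in\U_w$ and $q^*<\infty$. Almost surely $\bZ(q^*)\in\U_w$, and for each $\eps>0$ there is a finite set $F$ of vertices with the following property. Let $G'$ be any subgraph of $G(q^*)$, with any vertex masses $x_i'\le x_i$ and the original $k_i$. Then the states defined by $G'$ and by its restriction to $F$ are within distance $\eps$.
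\end{Lemma}
\begin{proof}
After finitely many vertices are removed, Lemma \ref{Lsub} applies. Put them back one at a time. A new vertex $v$ sends a Poisson$(q^*x_vX_C)$ number of edges to each existing component $C$. Three quantities then have finite conditional means, because $\sigma_2$ and $R_w$ are finite: the total mass attached to $v$, the number of marked components attached to $v$, and the number of edges beyond the first to each component. So the new block has finite mass and surplus, and the state stays in $\U_w$.

Choose finitely many components such that the others contribute at most $\eps'$ to $\sigma_2+R_w$. Let $N$ be the largest surplus among the chosen ones. Each has finitely many cycles and marked vertices. Choose $F$ to meet each of them in a finite connected set containing all its cycles and marked vertices, and to miss at most $\eps''$ of their total mass.

A self-avoiding path between vertices of $F$ cannot leave $F$, since that would create a cycle outside $F$. So, within the chosen components, restricting $G'$ to $F$ changes neither connections within $F$ nor surpluses. The distance is thus at most $\sqrt{\eps'}+\eps'+\eps''(1+w(N))$.
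\end{proof}

\begin{Proposition}\label{PFeller}
The AMC is a Markov process with c\`adl\`ag paths in $\U_w$ and no fixed discontinuities. It is the almost sure locally uniform limit of the processes built on its first $m$ blocks, as $m\to\infty$. If $z^{(n)}\to z$ in $\U_w$, then the corresponding AMCs converge in law in $D([0,\infty),\U_w)$.
\end{Proposition}
\begin{proof}
The Markov property follows by contracting the components of $G(q)$ and superposing Poisson processes, since cycle ranks add under contraction. Apply Lemma \ref{Lapprox} to $G(q)$ and $G(q-)$ for $q\le q^*$, and to their restrictions to the first $m$ blocks. This gives the statements on paths and on truncation.

For the last claim it suffices to find a convergent subsequence of any subsequence. Let $I$ index the blocks of $z$. If finite sets $I^n$ increase to $I$ slowly enough, then for each $i\in I^n$ the state $z^{(n)}$ has a block $(x_i^{(n)},k_i)$ with $x_i^{(n)}\le2x_i$ and $x_i^{(n)}\to x_i$. By dominated convergence, the other blocks of $z^{(n)}$ contribute $o(1)$ to $\sigma_2+R_w$. Pass to a subsequence along which these contributions are summable. Give these other blocks new indices, different for different $n$. Together with the blocks $(2x_i,k_i)$, $i\in I$, they form a state $\bar z\in\U_w$.

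Build all the graphs from the same processes $P_{ij}$, and apply Lemma \ref{Lapprox} to $\bar z$. On $[0,q^*]$ each of our processes is within $\eps$ of its restriction to $F$. For large $n$ the restrictions have the vertex set $F\cap I$. Their masses converge, and their finitely many edge arrival times converge to distinct limits. So the restrictions converge in $J_1$, and hence so do the processes.
\end{proof}

\begin{Lemma}\label{Lties}
If $\sum_ix_i=\infty$ and $q>0$, then the masses in $\bZ(q)$ are almost surely distinct. At a state with distinct masses, convergence in $\U$ implies convergence in the ranked metric.
\end{Lemma}
\begin{proof}
Fix $i\ne j$, and condition on the graph with $i$ removed. Its components $C$ not containing $j$ have infinite total mass. If $i$ and $j$ are not connected in $G(q)$, then $X_{(j)}$ is determined by the conditioning, and $X_{(i)}=x_i+\sum_CX_C\epsilon_C$. Here the $\epsilon_C$ are independent Bernoulli variables with parameters $1-e^{-qx_iX_C}$, which tend to $0$ and are not summable. By L\'evy's theorem, a convergent series of independent discrete variables has no atoms if the product of their largest atoms is $0$. This proves the first claim.

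For the second, the ranked masses converge in $l^2$, the surplus of each fixed rank is eventually constant, and $\sum_ix_ik_i$ converges. Scheff\'e's lemma completes the proof.
\end{proof}

\section{Simultaneous breadth-first walks with marks}\label{Swalk}
Let $z$ be finite, fix any $q_0>0$, and in this section put $y_i=q_0x_i$. With independent exponential variables $\eta_i$ of rates $y_i$, define
\begin{equation}\label{Yq}
Y^q(s)=\sum_iy_i1_{(\eta_i\le s)}-\frac{q_0^2}{q}\,s,\qquad M=\sum_ik_i\delta_{\eta_i}.
\end{equation}
To each excursion $J$ of $Y^q$ attach the mass $(q_0/q)|J|$, and the count \eqref{count} computed from $M$, $\Lambda$ and the reflected path of $Y^q$.

\begin{Proposition}\label{Pfinite}
As a process in $q>0$, these blocks form the AMC started from $z$.
\end{Proposition}
\begin{proof}
Group the indices $i$ according to the excursion that contains $\eta_i$. Up to a scaling of both axes, $Y^q$ is the walk $s\mapsto\sum_ix_i1_{(q_0\eta_i\le qs)}-s$ of \cite{L19}. By \cite[Proposition 3 and Section 4]{L19}, the resulting partition-valued process has the law of the partition into components of $(G(q),q>0)$.

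The excursion $[l,r)$ of a class $C$ has length $qX_C/q_0$ and $M$-measure $\sum_{i\in C}k_i$. The area under the reflected path above it is
\[
\sum_{i\in C}y_i(r-\eta_i)-\frac{q_0^2}{2q}(r-l)^2=\frac{qX_C^2}{2}-\sum_{i\in C}y_i(\eta_i-l).
\]
This area tends to $0$ as $q\downarrow0$, and it grows at rate $X_C^2/2$ while $C$ is a class. The reflected path $\sup_{s'\le s}(Y^q(s)-Y^q(s'))$ is continuous and non-decreasing in $q$. So the regions under it are nested, and their areas add at mergers.

Given $\eta$, the classes therefore collect new points of $\Lambda$ at the times of independent Poisson processes with rates $X_C^2/2$. These rates depend on $\eta$ only through the partition process. Given the partition process of $G$, surplus edges arrive in the same way, because $\sum_{i<j\in C}x_ix_j+\frac12\sum_{i\in C}x_i^2=X_C^2/2$.
\end{proof}

\section{Scaling limits for the marked walks}\label{Slim}
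In this section we assume \eqref{H} and $\lambda_n\to\lambda^\theta$, and we omit the superscript $(n)$ from blocks. Such a sequence exists for every $\theta\in\cJ$. Take as the pairs $(y_i,k_i)$
\begin{equation}\label{std}
\begin{array}{c}
(c_j,b_j)\text{ for }j\le n\text{ with }c_j>0,\qquad\lfloor\kappa n^3\rfloor\text{ copies of }(1/n,0),\\[2pt]
\lfloor n\nu_m\rfloor\text{ copies of }(1/n,m)\text{ for each }m\ge1,
\end{array}
\end{equation}
and set $x_i=y_i/\sum_jy_j^2$. Note that \eqref{H} implies
\begin{equation}\label{rho}
\sum_iy_i^3\delta_{y_i}\to\kappa\delta_0+\sum_jc_j^3\delta_{c_j}\quad\text{weakly.}
\end{equation}

We make two reductions. First, by Proposition \ref{PFeller} we may replace $z^{(n)}$ by a finite truncation. It can be chosen so that the process changes by at most $1/n$ on $[0,q_n+n]$ with probability at least $1-1/n$, and so that the limits in \eqref{H} and the limit of $\lambda_n$ are unchanged. If $z^{(n)}\in\U$, this can be done in $\U$. We can then also change the terms $y_i\Phi_n(k_i)$ by at most $1/n$ in total, by dominated convergence and the concavity bound $\Phi_z(k)\le k\Phi_z(1)$. Second, time shifts act continuously on $D(\R,\U_w)$. So we may and do assume that
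\begin{equation}\label{norm}
z^{(n)}\text{ is finite},\qquad\tau=0,\qquad q_n=1/\sigma_2(z^{(n)})=\sum_iy_i^2 .
\end{equation}

Apply Section \ref{Swalk} with $q_0=q_n$. Then $\bZ_n(t)$ is encoded by $\Lambda$, by $M_n=\sum_ik_i\delta_{\eta_i}$, and by
\[
W_n^t(s):=Y^{q_n+t}(s)=\sum_i\big(y_i1_{(\eta_i\le s)}-y_i^2s\big)+\frac{q_nt}{q_n+t}\,s .
\]
Proposition 6 of \cite{L19} states that, under \eqref{H} and \eqref{norm}, $W_n^0\to W^0$ in law in the $J_1$ topology.

\begin{Lemma}\label{Ljoint}
$(W_n^0,M_n)\to(W^0,M)$ in law, with the vague topology for the measures.
\end{Lemma}
\begin{proof}
Split $W_n^0$ into the independent sums over unmarked and marked blocks. We have $\sum_{k_i\ge1}y_i^p\to\sum_{b_j\ge1}c_j^p$ for $p=2,3$. So the unmarked $y_i$ satisfy the conditions in \eqref{H} with the same $\kappa$ and with $\bc'=(c_j:b_j=0)$, and $(\kappa,0,\bc')\in\cI$. By the result just quoted, their sum converges to \eqref{Wt} with $\bc'$ in place of $\bc$.

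For the marked blocks, let $f\ge0$ be bounded and continuous, and vanish for large $s$. Put $g(y,k)=\int_0^\infty(1-e^{-f(s,y,k)})e^{-ys}ds$. Then
\[
\log E\exp\Big(-\sum_{i:\,k_i\ge1}f(\eta_i,y_i,k_i)\Big)=\int y^{-1}\log\big(1-yg(y,k)\big)\,\lambda_n(dy,dk).
\]
The integrand is bounded and continuous, with value $-g(0,k)$ at $y=0$. Hence the points $(\eta_i,y_i,k_i)$ converge in law to the points $(\xi_j,c_j,b_j)$ with $b_j\ge1$, together with the independent points $(s,0,m)$, $(s,m)\in\Pi$. There are finitely many of these in any bounded range of $s$. So $M_n$ and the marked sum converge jointly. The limits of the two sums have no common jumps, so they can be added.
\end{proof}

Let $\bZ_n^{>K}(t)$ consist of the blocks whose excursions start after $K$. We shall need that, for every $\eps>0$,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}P\big((\sigma_2+R_w)(\bZ_n^{>K}(t))>\eps\big)=0 .
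\end{equation}

\begin{Lemma}\label{Ltail}
If $\sup_n\sum_iy_iw(k_i)<\infty$, then \eqref{tail} holds for all $t$. In particular it always holds for $\V$.
\end{Lemma}
\begin{proof}
An excursion that starts after $K$ is also an excursion of $W_n^t(K+\cdot)-W_n^t(K)$, with the same reflected path. Condition on $A=\{i:\eta_i>K\}$. By lack of memory and Proposition \ref{Pfinite}, the restarted walk encodes the AMC started from the blocks in $A$, at time $q=q_n+t$. Put
\[
Q_n(K)=\sum_iy_i^21_{(\eta_i\le K)},\qquad g=\frac q{q_n}Q_n(K)-t .
\]
Then $1-q\sum_{i\in A}x_i^2=g/q_n$. On $\{g>0\}$, Lemma \ref{Lsub} bounds the conditional mean of $(\sigma_2+R_w)(\bZ_n^{>K}(t))$ by
\[
\frac{1+\sum_iy_iw(k_i)}{g}+\frac{q}{2q_n}\cdot\frac{\sum_iy_i^3}{g^2}.
\]
By \eqref{rho}, $EQ_n(K)\to\psi'(K)=\kappa K+\sum_jc_j^2(1-e^{-c_jK})$. Also $\mathrm{Var}\,Q_n(K)\le y_1^2EQ_n(K)$. The definition of $\cI$ gives $\psi'(\infty)=\infty$. So $g\to\infty$ in probability as $n\to\infty$ and then $K\to\infty$.
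\end{proof}

We turn to the limiting excursions. Let $t'<t$, and let $[l,r)$ be an excursion of $W^{t'}$. Then $\uW^t(l)\le\uW^{t'}(l)+(t-t')l$, and $W^t(s)\ge\uW^{t'}(l)+(t-t')s$ on $[l,r)$. Hence
\begin{equation}\label{nest}
\uW^t\text{ is constant on }[l,r],\qquad B^t(s)\ge(t-t')(s-l)\quad\text{for }s\in[l,r).
\end{equation}
So the excursions are nested. Also $B^t(s)$ is continuous and non-decreasing in $t$.

\begin{Lemma}\label{Lexc}
Fix $t$. Almost surely the excursions of $W^t$ are bounded, and their interiors contain Lebesgue almost every point, every positive integer, every finite $\xi_j$, and the first coordinates of all points of $\Lambda$ and $\Pi$.
\end{Lemma}
\begin{proof}
By \cite[Proposition 14]{AL}, $W^t(s)\to-\infty$ in probability as $s\to\infty$, and $P(B^t(s)=0)=0$ for every $s>0$. With Fubini's theorem this gives all the claims except the one about $\xi_j$. Before $\xi_j$, the path $W^t$ agrees with the process \eqref{Wt} obtained by deleting $c_j$ from $\bc$ and replacing $t$ by $t-c_j^2$. That process is independent of $\xi_j$. So $B^t(\xi_j-)>0$ almost surely.
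\end{proof}

For rationals $0<a<a'$ let $t^*(a,a')=\inf\{t:\uW^t(a)=\uW^t(a')\}$. Call $t$ \emph{regular} if $P(t^*(a,a')=t)=0$ for all $a,a'$. All but countably many times are regular.

\begin{Proposition}\label{Plim}
The process $\bZ^\theta$ is an eternal AMC, and $\bZ_n\to\bZ^\theta$ in law in $D(\R,\V)$. If $z^{(n)}\in\U$ and \eqref{tail} holds with $w(k)=k$ for all $t<0$, then $\bZ^\theta$ is c\`adl\`ag in $\U$ and the convergence holds in $D(\R,\U)$.
\end{Proposition}
\begin{proof}
Assume by Skorokhod representation that the convergence in Lemma \ref{Ljoint} is almost sure, and use one independent $\Lambda$ for all $n$. For each $t$ the paths $W_n^t$ and their reflections converge in $J_1$, and their running infima converge locally uniformly.

\emph{Step 1: a fixed regular time.} Suppose that $t$ is regular and \eqref{tail} holds at $t$. Let $[l,r)$ be an excursion of $W^t$, and take rationals $l<a<a'<r$. Then $t^*(a,a')<t$ almost surely. By \eqref{nest}, $B^t$ is therefore bounded away from $0$ on compact subsets of $(l,r)$. For large $n$, each compact subinterval thus lies in a single excursion of $W_n^t$. On the other hand $\uW^t(r+\eps)<\uW^t(r)$, and $\uW^t(l-\eps)>\uW^t(l)$ if $0<\eps\le l$. So the endpoints of that excursion converge to $l$ and $r$.

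Fix an integer $K$, and let $r_K$ be the right end of the excursion of $W^t$ that contains $K$. The excursions of $W^t$ fill $[0,r_K]$ up to a null set. So the lengths of the excursions of $W_n^t$ that start by time $K$ converge in $l^1$ under the above matching. Only finitely many atoms of $M$ and points of $\Lambda$ are relevant to these excursions. By Lemma \ref{Lexc} they are located in the interiors of limiting excursions. Almost surely each such $(s,v)\in\Lambda$ has $B^t$ continuous at $s$ and $v\ne B^t(s)$. Hence, for large $n$, the finitely many non-zero counts agree with their limits and all other counts vanish.

Since $q_n/(q_n+t)\to1$, the part of $\bZ_n(t)$ that starts by time $K$ converges almost surely in $\U_w$. By Fatou's lemma, the bound \eqref{tail} passes to the limit process. Therefore $\bZ^\theta(t)\in\U_w$ almost surely, and $\bZ_n(t)\to\bZ^\theta(t)$ in probability in $\U_w$. By Lemma \ref{Ltail}, this holds in $\V$ at all regular times.

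\emph{Step 2: the paths.} Fix regular times $t_0<t_1$. For $t\in[t_0,t_1]$, each excursion of $W^t$ is a union of excursions of $W^{t_0}$, up to a null set that carries no marks. Choose finitely many excursions of $W^{t_1}$ outside which $\sigma_2+R_w$ is small. Within them choose a finite family of excursions of $W^{t_0}$ that contains nearly all their length and all the marks counted at time $t_1$.

As in Lemma \ref{Lapprox}, discarding everything outside this family changes $\bZ^\theta(t)$ by an amount that is small uniformly in $t$. The same is true for the states defined by the partition and the counts at $t-$. What remains is a right-continuous step function, because each of the conditions $\uW^t(a)=\uW^t(a')$ and $v\le B^t(s)$ holds on a closed half-line of times. So $\bZ^\theta$ is c\`adl\`ag in $\V$.

\emph{Step 3: the dynamics.} Let $t_0$ be regular. By Step 1 and Proposition \ref{PFeller}, $(\bZ_n(t),t\ge t_0)$ converges in law in $J_1$ to the AMC started from $\bZ^\theta(t_0)$. By Step 1 again, this limit has the same finite-dimensional distributions at regular times as $(\bZ^\theta(t),t\ge t_0)$. Both are c\`adl\`ag, so they have the same law. Let $t_0\to-\infty$ to get the first claim. Under the additional hypothesis, $\bZ_n(t_0)\to\bZ^\theta(t_0)$ in $\U$ for regular $t_0<0$. Proposition \ref{PFeller} for $\U$ then gives the second claim.
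\end{proof}

\begin{rem}\label{Rconv}
If $t^*(a,a')=t$, then $\sigma_2(\bZ^\theta(\cdot))$ jumps at $t$. There are no fixed discontinuities, so in fact every $t$ is regular. By \eqref{nest}, at a fixed $t$ our excursions are then almost surely those of $B^t$ away from $0$. The masses of $\bZ^\theta$ form an eternal multiplicative coalescent with the marginals in Theorem \ref{Told}(a), so their law is $\mu(\kappa,\tau,\bc)$. Their sum is infinite by Lemma \ref{Lexc}. By Lemma \ref{Lties} they are almost surely distinct at each fixed time.
\end{rem}

\section{Recovering the parameters}\label{Spar}

\begin{Lemma}\label{Lident}
If $\mu(\theta)=\int\mu(\theta')\,\pi(d\theta')$ for a probability measure $\pi$ on $\cJ$, then $\pi=\delta_\theta$. In particular $\theta\mapsto\mu(\theta)$ is injective.
\end{Lemma}
\begin{proof}
By \eqref{ALlim}, $(\kappa,\tau,\bc)$ can be read off the path. We show that $\bb$ can too. For $c_j>0$ let $J_j^t$ be the excursion that contains $\xi_j$. Its length is at most $X_1(t)$, so it shrinks to $\{\xi_j\}$ as $t\to-\infty$. The atoms of $M$ and the points of $\Lambda$ below $B^0$ are locally finite. So eventually $N^t(J_j^t)=b_j$, and different indices give different excursions.

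The path $W^0$ is right-continuous and jumps by $c_j$ at $\xi_j$. It follows that $\liminf|t|\,|J^t_j|\ge c_j$. Comparing with $|t|X_j(t)\to c_j$, we see that $|t|\,|J_j^t|\to c_j$, and that no other block has mass of order $1/|t|$. Hence
\[
\sum_i\delta_{(|t|X_i(t),N_i(t))}\to\sum_{j:\,c_j>0}\delta_{(c_j,b_j)}\quad\text{vaguely on }(0,\infty)\times\N_0,
\]
almost surely. This determines $\bb$. So $\pi$ is a mixture over the last parameter $\nu'$ only.

Fix $u\in(0,1)$ and put $\zeta(\nu)=\exp(-\sum_m\nu_m(1-u^m))$. Since $\Pi$ is independent of the rest of the construction, under $\mu(\theta)$
\[
E\big[u^{N_1(t)}\mid X_1(t)=x\big]=g_t(x)\,\zeta(\nu)^x ,
\]
where $g_t>0$ does not depend on $\nu$. Therefore $\zeta(\nu)^x=\int\zeta(\nu')^x\,\pi(d\theta')$ for almost every $x$ under the law of $X_1(t)$. Now $X_1(t)>0$ and $X_1(t)\to0$ as $t\to-\infty$, so this identity holds for two different values $x>0$. By the equality case of Jensen's inequality, $\zeta(\nu')=\zeta(\nu)$ for $\pi$-almost all $\theta'$. Letting $u$ run over the rationals gives $\nu'=\nu$.
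\end{proof}

\begin{Lemma}\label{Lcomp}
Assume \eqref{H}, and suppose that $\bZ_n(t)$ converges in law in $\V$ for some $t$. Then $(\lambda_n)$ is relatively compact, and every limit point equals $\lambda^\theta$ for some $\theta=(\kappa,\tau,\bc,\bb,\nu)\in\cJ$.
\end{Lemma}
\begin{proof}
We start with the form of the limit points, which uses only \eqref{H}. Along a subsequence on which $\lambda_n$ converges, $k_j^{(n)}$ is bounded whenever $c_j>0$. Along a further subsequence each of these is eventually constant. Since $y_j^{(n)}\to c_j$, the limit has the form $\sum_{b_j\ge1}c_j\delta_{(c_j,b_j)}$ on $\{y>0\}$. Its restriction to $\{y=0\}$ defines $\nu$.

For $\rho>0$ let $N^\rho(z)$ be the largest surplus of a block of mass greater than $\rho$, or $0$ if there is none. This function is lower semicontinuous on $\V$, and bounded along convergent sequences. So the variables $N^\rho(\bZ_n(t))$ are tight. Lowering the initial surpluses can only lower these variables. If $(\lambda_n)$ is not relatively compact, then one of the following two cases occurs along a subsequence.

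\emph{Case 1: the total mass of $\lambda_n$ tends to infinity.} For each $\eps>0$ the number of $y_i>\eps$ is bounded. So for any $a>0$ we can select marked blocks with $\max y_i\to0$ and $\sum y_i\to a$. Give them surplus $1$, and give all other blocks surplus $0$. Proposition \ref{Plim} applies with $\bb=0$ and $\nu=a\delta_1$. Choose $\rho$, independently of $a$, such that $X_1(t)>\rho$ with probability at least $1/2$ in the limit. Then for every $m$,
\[
\liminf_nP\big(N^\rho(\bZ_n(t))\ge m\big)\ge\tfrac12P(\mathrm{Poisson}(a\rho)\ge m).
\]
Letting $a\to\infty$ contradicts tightness.

\emph{Case 2: the total mass is bounded, but $\lambda_n(k>L_n)\ge\eps>0$ for some $L_n\to\infty$.} Fix $m$. Give surplus $m$ to the blocks with $k_i>L_n$, and $0$ to the others. Along a subsequence that does not depend on $m$, Proposition \ref{Plim} applies with $M=mM'$. Here $M'\ne0$ almost surely, and the law of $(W^t,M')$ does not depend on $m$. By Lemma \ref{Lexc} there are $\rho,p>0$ such that, with probability at least $p$, some excursion longer than $\rho$ contains an atom of $M'$. So $\liminf_nP(N^\rho(\bZ_n(t))\ge m)\ge p$ for every $m$, which again contradicts tightness.
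\end{proof}

\section{Large initial surplus}\label{SU}
We return to the setting of Section \ref{Slim}, including \eqref{norm}. By \eqref{rho}, $\psi_n\to\psi$ and $\Phi_n\to\Phi$ pointwise. Since $\psi'(\infty)=\infty$, we have $\Phi(m)/m\to0$. As $\Phi_n$ is concave, it follows that
\begin{equation}\label{sublin}
\sup_{m\ge L_n}\Phi_n(m)/m\to0\qquad\text{whenever }L_n\to\infty .
\end{equation}
Consider the graph $G(q_n)$, and put
\[
\Sigma_n(L)=\sum_{i:\,k_i>L}k_iX_{(i)},\qquad\Delta_n(L)=\sum_{i:\,k_i>L}y_i\Phi_n(k_i).
\]

\begin{Lemma}\label{Ltwo}
(a) $E[1-e^{-\Sigma_n(L)}]\le\Delta_n(L)$.

(b) If $L_n\to\infty$ and $\Sigma_n(L_n)\to0$ in probability, then $\Delta_n(L_n)\to0$.
\end{Lemma}
\begin{proof}
Let $A$ be a set of blocks and $h>0$. Add a vertex of mass $h/q_n$ to the graph on $A$, and let $T$ be the mass of its component at time $q_n$. Explore this component, spending on each discovered vertex a time equal to its mass. Meanwhile each undiscovered $i\in A$ is found at rate $q_nx_i=y_i$. So $T$ is distributed as the first time at which
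\[
U(s)=\sum_{i\in A}y_i1_{(\eta_i\le s)}-q_ns
\]
reaches $-h$. For $u>0$, the process $\exp(-uU(s)-\int_0^s\gamma(r)dr)$ is a martingale, where
\[
\gamma(r)=q_nu-\sum_{i\in A,\ \eta_i>r}y_i(1-e^{-uy_i}).
\]
The time $T$ is bounded, and $q_n=\sum_iy_i^2$. Hence, with $Q_n$ as in Lemma \ref{Ltail},
\begin{equation}\label{mart}
E\exp\Big(-\int_0^T\gamma(r)dr\Big)=e^{-uh},\qquad\psi_n(u)\le\gamma(r)\le\psi_n(u)+u\Big(Q_n(r)+\sum_{i\notin A}y_i^2\Big).
\end{equation}

(a) Let $A$ consist of all blocks except $i$, and take $h=y_i$ and $u=\Phi_n(k_i)$. Then \eqref{mart} gives $E[1-e^{-k_iX_{(i)}}]\le y_i\Phi_n(k_i)$. Sum over $i$, using the subadditivity of $1-e^{-x}$.

(b) Let $A=\{i:k_i\le L_n\}$. Since $\lambda_n$ converges, $\sum_{i\notin A}y_i\to0$. Let $C$ run over the components of the graph on $A$, and put
\[
\varphi(m)=\frac m{q_n}+\sum_CX_C(1-e^{-mX_C}).
\]
We claim that, for all large $n$ and all $m\ge L_n$,
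\begin{equation}\label{phi}
P\big(\varphi(m)\ge\Phi_n(m)/8\big)\ge2/3 .
\end{equation}
Take $u=\Phi_n(m)/2$ and $h=2/u$. By convexity and \eqref{sublin}, $\psi_n(u)+2u\le m$ for large $n$. So $\gamma(r)\le m$ as long as $Q_n(r)\le1$. Since $EQ_n(r)\le r\sum_iy_i^3$, splitting according to whether $T\le m^{-1/2}$ gives
\[
Ee^{-mT}\le e^{-2}+m^{-1/2}\sum_iy_i^3+e^{-\sqrt m}=e^{-2}+o(1),
\]
uniformly in $m\ge L_n$. On the other hand, the extra vertex is joined to $C$ with conditional probability at most $hX_C$. So $E[1-e^{-mT}]\le E\min(1,h\varphi(m))$. It follows that $P(h\varphi(m)\ge1/2)\ge1-2e^{-2}-o(1)$, which proves \eqref{phi}.

Write $\Delta=\Delta_n(L_n)$. Consider the fraction of $\Delta$ contributed by those $i\notin A$ for which $\varphi(k_i)\ge\Phi_n(k_i)/8$. It lies in $[0,1]$ and has mean at least $2/3$. So it is at least $1/3$ with probability at least $1/2$, and therefore
\begin{equation}\label{half}
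P\Big(\sum_{i\notin A}y_i\varphi(k_i)\ge\Delta/24\Big)\ge1/2 .
\end{equation}
For $i\notin A$, the mass $X_{(i)}$ is at least $x_i$ plus the masses of the components $C$ adjacent to $i$. Given the graph on $A$, these adjacencies are independent, with probabilities $1-e^{-y_iX_C}$. The conditional mean of $e^{-\Sigma_n(L_n)}$ is thus at most
\[
\exp\Big(-\sum_{i\notin A}\Big[k_ix_i+\sum_C(1-e^{-y_iX_C})(1-e^{-k_iX_C})\Big]\Big).
\]
Here $\max_{i\notin A}y_i\to0$, and $\max_CX_C$ is tight by Proposition \ref{Plim}. So with probability tending to $1$, the last expression is at most $\exp(-\frac12\sum_{i\notin A}y_i\varphi(k_i))$. With \eqref{half} this gives
\[
E\big[1-e^{-\Sigma_n(L_n)}\big]\ge\big(\tfrac12-o(1)\big)\big(1-e^{-\Delta/48}\big).\qedhere
\]
\end{proof}

\begin{Proposition}\label{PU}
(a) If \eqref{UI} holds, then $\bZ^\theta$ is c\`adl\`ag in $\U$ and $\bZ_n\to\bZ^\theta$ in law in $D(\R,\U)$.

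(b) If $\bZ_n(0)$ converges in law in $\U$, then \eqref{UI} holds.
\end{Proposition}
\begin{proof}
(a) Let $w(k)=k$ and $t<0$. If all initial surpluses above $L$ are reset to $0$, then Lemma \ref{Ltail} gives \eqref{tail}. Restoring them increases $R_w(\bZ_n^{>K}(t))$ by an amount that is stochastically at most $\Sigma_n(L)$. By Lemma \ref{Ltwo}(a) and \eqref{UI}, this tends to $0$ in probability as $n\to\infty$ and then $L\to\infty$. So \eqref{tail} holds, and Proposition \ref{Plim} applies.

(b) If \eqref{UI} fails, then along a subsequence $\Delta_n(L_n)$ is bounded away from $0$ for some $L_n\to\infty$. Along any convergent sequence in $\U$, the blocks of surplus greater than $L_n$ contribute $o(1)$ to $\sum_ix_ik_i$. For $\bZ_n(0)$ this contribution is at least $\Sigma_n(L_n)$. So $\Sigma_n(L_n)\to0$ in probability, contradicting Lemma \ref{Ltwo}(b).
\end{proof}

\section{Conclusions}\label{Sconc}

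\begin{proof}[Proof of Theorem \ref{Tlim}]
If $\lambda_n$ converges, its limit is some $\lambda^\theta$ by the first paragraph of the proof of Lemma \ref{Lcomp}, and Proposition \ref{Plim} applies. Conversely, suppose that $\bZ_n$ converges. By Lemma \ref{Lcomp}, $(\lambda_n)$ is relatively compact. By Proposition \ref{Plim}, every limit point $\lambda^\theta$ identifies the limit law as $\mu(\theta)$. By Lemma \ref{Lident} there is only one such $\theta$. This proves (a).

The equivalence in (b) is Proposition \ref{PU}, after the reductions \eqref{norm}. The statement about the ranked metric follows from Lemma \ref{Lties} and Remark \ref{Rconv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbdry}(a) and (c)]
Let $\bZ$ be an eternal AMC, with natural filtration $(\mathcal F_s)$ and $\mathcal F_{-\infty}=\bigcap_s\mathcal F_s$. Let $P_\omega$ be a regular conditional law of $(\bZ(t),t\in\mathbb Q)$ given $\mathcal F_{-\infty}$. Let $f$ be a bounded continuous function of finitely many of these coordinates. For $s$ before the times involved, $E[f\mid\mathcal F_s]$ is the mean of $f$ for the AMC started at time $s$ from $\bZ(s)$. This martingale is right-continuous by Proposition \ref{PFeller}. So it converges almost surely to $\int f\,dP_\omega$ as $s\to-\infty$.

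Use a countable convergence determining family of functions $f$. We obtain, for almost every $\omega$ and every sequence $s_n\to-\infty$, that the AMC started at time $s_n$ from $\bZ(s_n,\omega)$ converges to $P_\omega$ in finite-dimensional distributions at rational times.

By Theorem \ref{Told}(a), for almost every $\omega$ the masses either are constant and equal to some $(x,0,\ldots)$, or satisfy \eqref{ALlim} for some $(\kappa,\tau,\bc)\in\cI$. In the first case $x=0$. Otherwise the surplus at time $0$ under $P_\omega$ would dominate a Poisson$(x^2|s_n|/2)$ variable for every $n$. We then set $\Theta(\omega)=\emptyset$, and let $\mu(\emptyset)$ be the law of the empty process.

In the second case, $z^{(n)}=\bZ(s_n,\omega)$ and $q_n=-s_n$ satisfy \eqref{H}. By Lemma \ref{Lcomp}, Proposition \ref{Plim} and Lemma \ref{Lident}, there is a unique $\Theta(\omega)\in\cJ$ with $P_\omega=\mu(\Theta(\omega))$, and $\lambda_n\to\lambda^{\Theta(\omega)}$. The sequence $(s_n)$ was arbitrary, so $\lambda^{\bZ(s)}\to\lambda^{\Theta}$ as $s\to-\infty$.

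Thus $\Theta$ is a function of the path that is measurable with respect to $\mathcal F_{-\infty}$, and the law of $\bZ$ is $E\mu(\Theta)$. If $\bZ$ has law $\mu(\theta)$, then Lemma \ref{Lident} gives $\Theta=\theta$ almost surely. So each $\mu(\theta)$ has a trivial tail field and is extreme. Moreover, the mixing measure in any representation of an eternal law is the law of $\Theta$. This proves (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{Tenc} and \ref{Tbdry}(b)]
Proposition \ref{Plim}, applied to \eqref{std}, shows that $\bZ^\theta$ is an eternal AMC. By monotonicity and Lemma \ref{Lapprox}, almost surely it is in $\U$ either at all times or at none. This is a tail event, so its probability is $0$ or $1$. It remains to decide which, and we may take $\tau=0$.

Let $z^{(n,L)}$ be the state \eqref{std} with all surpluses above $L$ reset to $0$. Define $\theta^L$ from $\theta$ in the same way. For the states \eqref{std} put $\alpha_n(m)=\Phi_n(m)\sum_{k_i=m}y_i$. For each $m$,
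\[
\alpha_n(m)\to\alpha(m):=\Phi(m)\Big(\nu_m+\sum_{j:\,b_j=m}c_j\Big),
\]
and \eqref{crit} says that $\sum_m\alpha(m)<\infty$. Let $L_n\to\infty$ so slowly that $\sum_{m\le L_n}|\alpha_n(m)-\alpha(m)|\to0$. The states $z^{(n,L_n)}$ satisfy \eqref{H} and $\lambda_n\to\lambda^\theta$. They satisfy \eqref{UI} if and only if \eqref{crit} holds. So, by Proposition \ref{PU}(a), \eqref{crit} implies that $\bZ^\theta$ is c\`adl\`ag in $\U$.

Conversely, suppose that $\bZ^\theta(0)\in\U$ almost surely. Deleting the atoms of $M$ of size greater than $L$ shows that $\bZ^{\theta^L}(0)\to\bZ^\theta(0)$ in law in $\U$ as $L\to\infty$. For fixed $L$, Proposition \ref{PU}(a) shows that the AMC started from $z^{(n,L)}$ and observed at time $q_n$ converges in law in $\U$ to $\bZ^{\theta^L}(0)$. Hence, if $L_n$ grows slowly enough, the AMC started from $z^{(n,L_n)}$ and observed at time $q_n$ converges in law in $\U$. Proposition \ref{PU}(b) gives \eqref{UI}, and so \eqref{crit} holds.

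This proves Theorem \ref{Tenc}. Theorem \ref{Tbdry}(b) follows from it and from Theorem \ref{Tbdry}(a).
\end{proof}

\begin{rem}
Without initial surplus, Theorem \ref{Tlim} also holds for the simple graph obtained by erasing loops and repeated edges. Write $\sigma_2=\sigma_2(z^{(n)})$ and take $q=1/\sigma_2+t$ with $t<0$. Count only cycles of length at most two in the proof of Lemma \ref{Lsub}. This shows that the erasure changes the state at time $q$ by a mean distance of at most $q\chi\sigma_3=O(\sigma_2)$ in $\U$. The mean number of loops and repeated edges arriving in a bounded time interval after $q$ is $O(\sigma_2+q\sigma_2^2)=O(\sigma_2)$. So with probability tending to $1$ the simple graph follows the AMC dynamics on that interval, and Proposition \ref{PFeller} gives the same limit.
\end{rem}

\begin{thebibliography}{99}
\bibitem{A} D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25 (1997), 812--854.
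\bibitem{AL} D. Aldous and V. Limic. The entrance boundary of the multiplicative coalescent. \emph{Electron. J. Probab.} 3 (1998), paper 3.
\bibitem{BBW} S. Bhamidi, A. Budhiraja and X. Wang. The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs. \emph{Probab. Theory Related Fields} 160 (2014), 733--796.
\bibitem{BDW} N. Broutin, T. Duquesne and M. Wang. Limits of multiplicative inhomogeneous random graphs and L\'evy trees: the continuum graphs. arXiv:1804.05871.
\bibitem{BM16} N. Broutin and J.-F. Marckert. A new encoding of coalescent processes: applications to the additive and multiplicative cases. \emph{Probab. Theory Related Fields} 166 (2016), 515--552.
\bibitem{BM23} N. Broutin and J.-F. Marckert. Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree. arXiv:2307.12260.
\bibitem{CLa} J. Corujo and V. Limic. A dynamical approach to spanning and surplus edges of random graphs. arXiv:2305.04716.
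\bibitem{CLb} J. Corujo and V. Limic. The standard augmented multiplicative coalescent revisited. arXiv:2304.07545.
\bibitem{DHLS} S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen. Heavy-tailed configuration models at criticality. arXiv:1612.00650.
\bibitem{L17} V. Limic. A playful note on spanning and surplus edges. arXiv:1703.02574.
\bibitem{L19} V. Limic. The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes. \emph{Bernoulli} 25 (2019). With supplement, arXiv:1812.04436.
\bibitem{MR} J. B. Martin and B. R\'ath. Rigid representations of the multiplicative coalescent with linear deletion. arXiv:1610.00891.
\bibitem{R} B. R\'ath. Feller property of the multiplicative coalescent with linear deletion. arXiv:1610.00021.
\end{thebibliography}

\end{document}
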